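# Upper Bounds Independent of the Coordination Number and a Monotonicity Law for the Specific Heats of Spin Glass Models on the Nishimori Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the rigorous upper bounds of the specific heat on the Nishimori line for the $\pm J$ Ising model and the Potts gauge glass. On every lattice, the specific heat is at most $T\,d\mathcal S/dT$, where the entropy $\mathcal S$ is differentiated along the line. Moreover, its ratio to the known bound never increases on cooling. Together these facts give a bound per spin that does not depend on the coordination number. For the $\pm J$ model this bound is below $2k_B\ln2$, and it is optimal at every temperature when many-body interactions are admitted. We also prove that the off-diagonal part of the $\pm J$ specific heat is nonpositive on the line, as had been observed numerically. On the hypercubic lattice, we prove self-averaging of the specific heat and Gaussian energy fluctuations at every point of the line.

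## 1. Introduction

Gauge symmetry is one of the few sources of exact information about finite-dimensional spin glasses. On the Nishimori line it yields the internal energy and an upper bound of the specific heat, both for the $\pm J$ Ising model [1, 2] and for the Potts gauge glass [3]. For the $\pm J$ model with $N$ spins and $N_B$ bonds, the bound reads

$$C\le C_0=N_BK^2\operatorname{sech}^2K,\qquad K=\beta J, \tag{1.1}$$

where $k_B=1$ throughout. Yamaguchi [4] recovered these results from the Fortuin–Kasteleyn (FK) representation [5].

The previous derivations discard a nonnegative term, the sample-to-sample variance of the energy. Consequently $C_0$ is just the specific heat of independent bonds, and $C_0/N$ grows with the coordination number. The discarded term has been studied numerically [6], and the gauge argument has been extended to correlated disorder [7]. To our knowledge, (1.1) itself has not been improved. Kitatani, Chino and Ohya [8] found numerically that, on the square lattice, $C$ is smaller than its diagonal part in a region containing the line.

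Our aim is to control the discarded term. For the $\pm J$ model on any lattice, we prove that $C/C_0$ is nonincreasing in $K$ along the line, and that

$$C\le T\frac{d\mathcal S}{dT}\le K^2\sum_{\langle i,j\rangle}\bigl(1-\mathbb E\langle S_iS_j\rangle^2\bigr)\le C_0, \tag{1.2}$$

$$\frac CN\le\frac{K^2\operatorname{sech}^2K}{K\tanh K-\ln\cosh K}\,\ln2<2\ln2 . \tag{1.3}$$

Here $\mathbb E$ is the configurational average. The specific heat $C$ is taken at fixed disorder, whereas $d\mathcal S/dT$ is taken along the line.

Several ideas are borrowed. The thermal average on the line is a Bayesian conditional expectation [9]. We use the tensorization of maximal correlation [10], which Courtade [11] applied to the monotonicity of Fisher information. Passing from a Poincaré inequality to an entropy derivative is the idea of Salez's varentropy inequality [12, 13]. The integration along the line is the area theorem of coding theory [14], and the optimality proof uses the soft-covering argument [15].

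In §2 we derive the relations common to both models. The $\pm J$ model is treated in §3 and the Potts gauge glass in §4. A summary is given in §5. Appendix A proves optimality, and Appendix B treats the thermodynamic limit.

## 2. The Fortuin–Kasteleyn representation and the specific heat

Let the spins $s_i$ and the quenched bond variables $\nu_e$ take values in $\mathbb Z_q$. For $e=\langle i,j\rangle$ put $(\partial s)_e=s_i-s_j$. Unless a lattice is specified, $\partial$ may be any $N_B\times N$ integer matrix, so many-body interactions are included. Put

$$U(\nu)=\sum_e\delta_{\nu_e,0},\qquad Z=\sum_se^{\kappa U(\nu+\partial s)},\qquad\kappa>0 .$$

Inside thermal averages, $U$ means $U(\nu+\partial s)$. On the Nishimori line the $\nu_e$ are independent, with joint law $P_\kappa(\nu)=\epsilon^{N_B}e^{\kappa U(\nu)}$. We use the notation

$$\epsilon=\frac1{e^\kappa+q-1},\quad p=e^\kappa\epsilon,\quad r=p-\epsilon,\quad v=p(1-p)=\frac{dp}{d\kappa}.$$

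The symbols $\mathbb E$, Var and Cov refer to $P_\kappa$. For a function $g(\nu)$ independent of $\kappa$,

$$\frac{d}{d\kappa}\mathbb Eg=\operatorname{Cov}(U,g). \tag{2.1}$$

A gauge transformation is a map $\nu\to\nu+\partial s$. We call the orbit of $\nu$ its frustration $\mathcal F$. The Boltzmann weight of $s$ is proportional to $P_\kappa(\nu+\partial s)$, and every point of the orbit arises from the same number of spin states. Hence

$$\langle g(\nu+\partial s)\rangle=\mathbb E(g\mid\mathcal F). \tag{2.2}$$

In particular $\mathbb E\langle U\rangle=N_Bp$, which is the exact internal energy of Refs. [1–4].

The specific heat is $C=\kappa^2\mathbb E(\langle U^2\rangle-\langle U\rangle^2)$, and the known bound is $C_0=\kappa^2N_Bv$. A conditional expectation is an orthogonal projection, so (2.2) gives

$$C=\kappa^2\min_g\operatorname{Var}(U-g)=C_0(1-\eta), \tag{2.3}$$

$$\eta=\frac{\operatorname{Var}\langle U\rangle}{N_Bv}=\max_g\frac{\operatorname{Cov}(U,g)^2}{N_Bv\operatorname{Var}g}, \tag{2.4}$$

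where $g$ runs over gauge-invariant functions and $0/0=0$. The known bound is the choice $g=0$ in (2.3).

**Deleting active bonds.** In the FK representation, a satisfied bond becomes active with probability $1-e^{-\kappa}$. By (2.2), after both averages the bonds are independently active with probability $p(1-e^{-\kappa})=r$. An inactive bond carries a uniform value in $\mathbb Z_q$.

Let $\kappa'<\kappa$, mark the quantities at $\kappa'$ by primes, and put $u=r'/r$. We move from $\kappa$ to $\kappa'$ by keeping each active bond with probability $u$ and randomizing the others. Equivalently, we add to each $\nu_e$ an independent variable $\xi_e$, which is zero with probability $u$ and uniform otherwise. Define

$$Mg(\nu)=\mathbb E_\xi\,g(\nu+\xi).$$

The operator $M$ preserves gauge invariance, and $\mathbb EMg=\mathbb E'g$. Differentiate this identity with respect to $r$ at fixed $u$. By (2.1) and $dr/d\kappa=qv/(q-1)$,

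$$\operatorname{Cov}(U,Mg)=\frac{uv}{v'}\operatorname{Cov}'(U,g). \tag{2.5}$$

For a function $g$ of one bond, $Mg=ug+\text{const}$ and

$$\operatorname{Var}g=v\,(g(0)-\bar g)^2+(1-p)\,\sigma_g^2 .$$

Here $\bar g$ and $\sigma_g^2$ are the mean and variance of $g$ under the uniform law on the nonzero values. Since $p\ge p'$, we have $(1-p)/(1-p')\le v/v'$. Therefore

$$\operatorname{Var}Mg\le\rho^2\operatorname{Var}'g,\qquad\rho^2=u^2v/v'. \tag{2.6}$$

Also $\rho\le1$, because $v/r^2=q^{-2}(q-1)(r^{-1}-1)(r^{-1}+q-1)$ decreases with $r$.

Now expand a general $g$ into its orthogonal components $g_A$ under $P_{\kappa'}$. The component $g_A$ depends only on the bonds in $A$ and has mean zero in each of them. Since $M$ is a tensor product, it maps $g_A$ to a component of the same type under $P_\kappa$, and multiplies its norm by at most $\rho^{|A|}$. Thus (2.6) holds for every $g$.

Use $Mg$ as the trial function in (2.4). Equations (2.5) and (2.6) give $\eta\ge\eta'$, which proves the following.

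**Theorem 1.** *For every $q$ and every $\partial$, the ratio $C/C_0$ is nonincreasing in $\kappa$ along the Nishimori line.*

**The entropy along the line.** The averaged entropy $\mathcal S=\mathbb E\ln Z-\kappa N_Bp$ is nonnegative and equals $N\ln q$ at $\kappa=0$. By (2.1),

$$T\frac{d\mathcal S}{dT}=-\kappa\frac{d\mathcal S}{d\kappa}=C_0-\kappa\operatorname{Cov}(U,\ln Z). \tag{2.7}$$

Let $\operatorname{Var}_e$ and $\operatorname{Cov}_e$ refer to $\nu_e$ alone, with the other bonds fixed. In §3 for $q=2$, and in §4 for all $q$, we prove the one-bond inequality

$$\mathbb E\operatorname{Var}_e\ln Z\le\kappa\,\mathbb E\operatorname{Cov}_e(\delta_{\nu_e,0},\ln Z). \tag{2.8}$$

By independence, the right sides add up to $\kappa\operatorname{Cov}(U,\ln Z)$, which is therefore nonnegative.

The Efron–Stein inequality [16] states that $\operatorname{Var}F\le\sum_e\mathbb E\operatorname{Var}_eF$ for any function $F$ of independent variables. We choose $g=\kappa^{-1}\ln Z$ in (2.3) and obtain

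$$\begin{aligned}C&\le\operatorname{Var}(\kappa U-\ln Z)\\&\le C_0-2\kappa\operatorname{Cov}(U,\ln Z)+\sum_e\mathbb E\operatorname{Var}_e\ln Z\\&\le C_0-\kappa\operatorname{Cov}(U,\ln Z).\end{aligned}$$

By (2.7), this says $C\le-\kappa\,d\mathcal S/d\kappa$. Divide by $\kappa$, integrate along the line, and apply Theorem 1:

$$N\ln q-\mathcal S(\kappa)\ge\int_0^\kappa C(k)\frac{dk}k\ge\frac{C(\kappa)}{C_0(\kappa)}\,N_BD(\kappa),$$

$$D(\kappa)=\int_0^\kappa k\,v(k)\,dk=\kappa p+\ln(q\epsilon).$$

Since $C_0=\kappa^2N_Bv$, the number of bonds cancels.

**Theorem 2.** *For every $q$ and every $\partial$, on the Nishimori line,*

$$C\le T\frac{d\mathcal S}{dT}\le C_0,\qquad C\le(N\ln q-\mathcal S)\frac{\kappa^2v}{D}\le N\ln q\,\frac{\kappa^2v}{D}. \tag{2.9}$$

The proof of (2.8) needs one gauge identity. Remove the bond $e$, and let $\pi(a)$ be the thermal probability that $(\partial s)_e+a=0$ in the remaining system. Then

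$$Z=Z_{\setminus e}\bigl(1+\lambda\pi(\nu_e)\bigr),\qquad\lambda=e^\kappa-1. \tag{2.10}$$

The gauge transformation by $s$ changes $\pi$ into $\pi(\cdot+t)$ with $t=-(\partial s)_e$, and the thermal law of $t$ is $\pi$. Thus (2.2), applied to the remaining system, gives for any function $G$

$$\mathbb EG(\pi)=\mathbb E\sum_t\pi(t)\,G\bigl(\pi(\cdot+t)\bigr). \tag{2.11}$$

## 3. The $\pm J$ Ising model and its specific heat

The Hamiltonian is

$$\mathcal H=-J\sum_{\langle i,j\rangle}\tau_{ij}S_iS_j,$$

where $S_i=\pm1$, and $\tau_{ij}=1$ with probability $p$ and $-1$ otherwise. The Nishimori line is $e^{2K}=p/(1-p)$. This is the case $q=2$, $\kappa=2K$ of §2, with $r=\tanh K$.

For a bond $e=\langle i,j\rangle$, let $x$ be the value of $\langle S_iS_j\rangle$ with $e$ removed, and put $a=\operatorname{artanh}(rx)$. Equation (2.11) becomes

$$\mathbb EG(x)=\mathbb E\Bigl[\tfrac{1+x}2G(x)+\tfrac{1-x}2G(-x)\Bigr], \tag{3.1}$$

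so $\mathbb Ea=\mathbb E(xa)$. By (2.10), $\ln Z$ equals $\tau_ea$ plus a term independent of $\tau_e$. Hence

$$\operatorname{Var}_e\ln Z=(1-r^2)a^2,\qquad\kappa\operatorname{Cov}_e(\delta_{\nu_e,0},\ln Z)=K(1-r^2)a .$$

The numbers $a$ and $x$ have the same sign, and $|a|\le K|x|$ by convexity of artanh on $[0,1)$. Thus $a^2\le Kxa$, which proves (2.8) for $q=2$.

Equation (2.7) now reads

$$T\frac{d\mathcal S}{dT}=K(1-r^2)\sum_e\mathbb E(K-xa).$$

Differentiating with respect to $K$ at fixed $x$ shows that

$$K-xa=\int_0^K\frac{1-x^2}{1-x^2\tanh^2k}\,dk\le K\frac{1-x^2}{1-r^2x^2}. \tag{3.2}$$

On the other hand, restoring the bond gives $1-\langle S_iS_j\rangle^2=(1-r^2)(1-x^2)/(1+r\tau_ex)^2$. By (3.1), given $|x|$, the variable $\tau_ex$ equals $\pm|x|$ with probabilities $(1\pm r|x|)/2$. Therefore

$$1-\mathbb E\langle S_iS_j\rangle^2=(1-r^2)\,\mathbb E\frac{1-x^2}{1-r^2x^2}\le1-r^2 .$$

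These relations and Theorem 2 prove (1.2).

If $e$ lies on a cycle, then $0<x<1$ in the purely ferromagnetic sample, so (3.2) is strict with positive probability. Finally,

$$D=K\tanh K-\ln\cosh K=\int_0^Kk\operatorname{sech}^2k\,dk>\tfrac12K^2\operatorname{sech}^2K,$$

so (2.9) gives (1.3). Together with Appendix A, we obtain the following.

**Theorem 3.** *On the Nishimori line of the $\pm J$ model, (1.2) and (1.3) hold on every finite graph. The middle inequality of (1.2) is strict if the graph contains a cycle. Moreover, for every $K>0$,*

$$\sup\frac CN=\frac{K^2\operatorname{sech}^2K}{K\tanh K-\ln\cosh K}\,\ln2,$$

*where the supremum is over all $N$ and all Hamiltonians $-J\sum_e\tau_e\prod_{i\in e}S_i$.*

Letting $K\to0$ shows that the constant $2\ln2$ is optimal in this class. The third member of (1.2) is the diagonal part of the specific heat, called $C_1$ in Ref. [8] after division by $N_B$. Theorem 3 thus proves, on the line, the inequality $C_2<0$ found there for the remaining part.

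On the periodic $d$-dimensional hypercubic lattice, the case $q=2$ of (4.4) below gives the explicit bound

$$\frac C{C_0}\le\frac{1+r^2+r^4-3r^6}{1+r^2+r^4+(8d-11)r^6}. \tag{3.3}$$

For the square lattice at $p=0.89$, near the estimated multicritical point, the right side is below $0.42$. It tends to zero as $T\to0$.

Theorem 1 also gives control of the thermodynamic limit. The following result is derived in Appendix B for all $q$.

**Theorem 4.** *Take the cube of side $L$ in $\mathbb Z^d$ with free boundaries, so that $N=L^d$, and put $c_0=d\kappa^2v$. At every point of the Nishimori line, as $L\to\infty$:*

1. *$C/N$ converges to a limit $c$, and $c/c_0$ is nonincreasing and left-continuous in $\kappa$.*
2. *The specific heat per spin of an individual sample converges to $c$ in $L^1$.*
3. *The thermal law of $\beta(\mathcal H-\langle\mathcal H\rangle)/\sqrt N$ converges weakly, in probability, to the centered Gaussian law of variance $c$.*
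4. *The law of $\beta(\langle\mathcal H\rangle-\mathbb E\langle\mathcal H\rangle)/\sqrt N$ converges to the centered Gaussian law of variance $c_0-c$.*

No assumption on the phase is made, so the multicritical point is included. Part 1 implies

$$c(K_2)-c(K_1)\le|c_0(K_2)-c_0(K_1)|\qquad(K_1<K_2).$$

The known bound excludes only a divergence of $c$. This inequality also excludes an upward jump on cooling along the line, and any peak of the form $c(K_c)-A|K-K_c|^b$ with $A>0$ and $0<b<1$.

## 4. The Potts gauge glass and its specific heat

The Hamiltonian is [3]

$$\mathcal H=-\frac Jq\sum_{\langle i,j\rangle}\sum_{n=1}^{q-1}e^{2\pi\mathrm in(\nu_{ij}+s_i-s_j)/q}=-JU(\nu+\partial s)+\frac{JN_B}q .$$

Each $\nu_{ij}$ is zero with probability $p$ and is otherwise uniform on the nonzero values. The Nishimori line is $e^{\beta J}=(q-1)p/(1-p)$, and $\kappa=\beta J$.

We prove (2.8). Write $\pi_a=\pi(a)$ and $f_a=\ln(1+\lambda\pi_a)$. By (2.10) and (2.11), we may calculate as follows: choose $t$ with law $\pi$, choose $y$ with law $W_y=\epsilon+r\delta_{y,t}$, and replace $\delta_{\nu_e,0}$ and $\ln Z$ by $\delta_{y,t}$ and $f_y$.

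At fixed $t$, the covariance is $p\epsilon\sum_y(f_t-f_y)$ and the variance is $\sum_{a<b}W_aW_b(f_a-f_b)^2$. Averaging over $t$ and using $r=\lambda\epsilon$ and $p=(1+\lambda)\epsilon$, we obtain

$$\mathbb E\operatorname{Cov}_e(\delta_{\nu_e,0},\ln Z)=\epsilon^2\,\mathbb E\sum_{a<b}(1+\lambda)(\pi_a-\pi_b)(f_a-f_b), \tag{4.1}$$

$$\mathbb E\operatorname{Var}_e\ln Z=\epsilon^2\,\mathbb E\sum_{a<b}\bigl(1+\lambda\pi_a+\lambda\pi_b\bigr)(f_a-f_b)^2. \tag{4.2}$$

We compare these sums term by term. For a pair with $\pi_a>\pi_b$, put $A=e^{f_a}$, $B=e^{f_b}$ and $\theta=f_a-f_b\in(0,\kappa]$. Since $A+B\le2+\lambda$,

$$1+\lambda\pi_a+\lambda\pi_b=A+B-1\le\frac{1+\lambda}{2+\lambda}(A+B).$$

The function $\theta\coth(\theta/2)$ is increasing, and $\coth(\kappa/2)=(2+\lambda)/\lambda$. Hence

$$(A+B)\theta=(A-B)\,\theta\coth\frac\theta2\le\kappa(2+\lambda)(\pi_a-\pi_b).$$

Thus each term of (4.2) is at most $\kappa$ times the corresponding term of (4.1). This proves (2.8) and completes the proof of Theorem 2. Explicitly,

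$$\frac CN\le\frac{\kappa^2p(1-p)\ln q}{\kappa p-\ln[(e^\kappa+q-1)/q]}. \tag{4.3}$$

The bound in Refs. [3, 4] is proportional to $N_B/N$, whereas (4.3) is independent of the lattice. For prime $q$, Appendix A shows that (4.3) is optimal at every temperature among many-body interactions.

We next consider the periodic hypercubic lattice with $d\ge2$ and $L\ge3$. Let $\nu_P$ be the oriented sum of $\nu$ around a plaquette $P$, and put

$$\chi(a)=q\delta_{a,0}-1,\qquad w(r)=\operatorname{Var}\chi(\nu_e)=(q-1)(1-r)\bigl(1+(q-1)r\bigr).$$

A sum of bond variables is zero if all its bonds are active, and is uniform otherwise. Hence $\operatorname{Var}\chi(\nu_P)=w(r^4)$, and $\mathbb E(\chi(\nu_P)\mid\nu_e)=r^3\chi(\nu_e)$ for $e\in P$. It follows that

$$\operatorname{Cov}(qU,\chi(\nu_P))=4r^3w(r),$$

and that two plaquettes sharing a bond have covariance $r^6w(r)$.

There are $N_B(d-1)/2$ plaquettes, and each shares one bond with $4(2d-3)$ others. Inserting $g=\sum_P\chi(\nu_P)$ into (2.4), we obtain

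$$\frac C{C_0}\le\frac{R-4r^6}{R+(8d-12)r^6},\qquad R=\frac{w(r^4)}{w(r)}. \tag{4.4}$$

This is strictly below the previous bound at every finite temperature, and it tends to zero as $T\to0$. With free boundaries the counts have relative corrections $O(1/L)$, so (4.4) also bounds the ratio $c/c_0$ of Theorem 4.

## 5. Summary

For the $\pm J$ Ising model and the Potts gauge glass on the Nishimori line, we proved that $C\le T\,d\mathcal S/dT$ and that $C/C_0$ is monotone. These facts give a bound per spin valid on every lattice. For prime $q$, including the Ising case, the bound is optimal among many-body interactions. We also proved on the line the inequality observed in Ref. [8], together with self-averaging and Gaussian energy fluctuations on the hypercubic lattice.

We have not determined the best constant for pair interactions alone, and we have not excluded a downward jump of $c$ at the multicritical point.

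## Appendix A. Optimality of the bound per spin

Fix a prime $q$, $\kappa>0$ and $0<\delta<1$. Put $N_B=\lfloor(1-\delta)N\ln q/D(\kappa)\rfloor$, and choose the entries of $\partial$ independently and uniformly in $\mathbb Z_q$. We show that $\mathbb E_\partial\eta\to0$ as $N\to\infty$. By (2.3), some choices of $\partial$ then satisfy $C/N\to(1-\delta)\kappa^2v\ln q/D$, and letting $\delta\to0$ proves optimality.

For $k$ near $\kappa$, define

$$Q_k(y)=q^{-N}\sum_sP_k(y-\partial s),\qquad\phi=q^{N_B}P_k,\qquad\Lambda=q^{(1-\delta/2)N}.$$

Under $P_k$, the variable $\ln\phi$ has mean $N_BD(k)$ and variance $O(N)$. By Chebyshev's inequality, $\zeta=P_k(\phi>\Lambda)\to0$ uniformly for $k$ in a small neighborhood of $\kappa$.

Let $y$ be uniform and independent of $\partial$. Since $q$ is prime, the vectors $y-\partial s$ are uniform and pairwise independent. Split $\phi$ into the parts where $\phi\le\Lambda$ and $\phi>\Lambda$, and average each part over these vectors. The first average has mean $1-\zeta$ and variance at most $q^{-N}\Lambda$. The second is nonnegative with mean $\zeta$. Therefore

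$$\mathbb E_\partial\sum_y\bigl|Q_k(y)-q^{-N_B}\bigr|\le q^{-\delta N/4}+2\zeta\to0. \tag{A.1}$$

Now put

$$X=\frac{U-N_Bp}{\sqrt{N_B}},\qquad g=\mathbb E(X\mid\mathcal F),\qquad h=\operatorname{sgn}g,$$

all defined at $\kappa$. Since $h$ is gauge invariant, its mean $H(k)$ under $P_k$ equals its mean under $Q_k$. By (2.1),

$$H'(\kappa)=\sqrt{N_B}\,\mathbb E|g|,\qquad|H''(k)|\le2N_Bv(k)\le N_B/2 .$$

Taylor's formula at $k=\kappa+t/\sqrt{N_B}$, with $t>0$, gives

$$t\,\mathbb E|g|\le\sum_y|Q_k(y)-Q_\kappa(y)|+t^2/4 .$$

Average over $\partial$, let $N\to\infty$ using (A.1), and then let $t\to0$. This yields $\mathbb E_\partial\mathbb E|g|\to0$. Finally $\mathbb Eg^4\le\mathbb EX^4\le1$, so Hölder's inequality gives

$$v\eta=\mathbb Eg^2\le(\mathbb E|g|)^{2/3}.$$

Thus $\mathbb E_\partial\eta\to0$.

## Appendix B. The thermodynamic limit

Put $W_L=\operatorname{Var}\langle U\rangle$. Place $n=\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$ in the cube of side $L$. Let $\Phi_\ell$ be the conditional expectation of $U$ given the frustrations inside the small cubes. It is the sum of the thermal averages of $U$ in the isolated cubes, plus $p$ times the number of remaining bonds. These frustrations are determined by $\mathcal F$, so

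$$\mathbb E(\langle U\rangle-\Phi_\ell)^2=W_L-nW_\ell\ge0. \tag{B.1}$$

Hence $W_L/N$ converges to $\omega=\sup_\ell W_\ell/\ell^d$. Thus $C/N\to c=\kappa^2\sigma^2$, where $\sigma^2=vd-\omega$.

The function $\omega/v$ is nondecreasing by Theorem 1. It is also lower semicontinuous, being a supremum of continuous functions. It is therefore left-continuous, which proves part 1.

Put $\Delta_\ell=\omega-W_\ell/\ell^d$, which tends to zero. The variable $\Phi_\ell$ is a constant plus a sum of independent, identically distributed terms. The classical central limit theorem and (B.1) prove part 4 on letting $L\to\infty$ and then $\ell\to\infty$.

For part 3, fix $t<0$, put $k=\kappa+t/\sqrt N$, and define

$$\Psi_L(t)=\ln\bigl\langle e^{t(U-\langle U\rangle)/\sqrt N}\bigr\rangle,\qquad\Psi_L'(t)=\frac{\langle U\rangle_k-\langle U\rangle_\kappa}{\sqrt N}.$$

Since $k<\kappa$, Theorem 1 gives $W_L(k)/v(k)\le W_L(\kappa)/v(\kappa)$. Applying (B.1) at $k$, we find

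$$\limsup_{L\to\infty}N^{-1}\mathbb E_k\bigl(\langle U\rangle_k-\Phi_\ell(k)\bigr)^2\le\Delta_\ell .$$

Moreover,

$$\mathbb E_k(P_\kappa/P_k)^2=\Bigl(1+\frac{(p(\kappa)-p(k))^2}{v(k)}\Bigr)^{N_B}$$

is bounded in $L$. The Cauchy–Schwarz inequality therefore gives

$$\limsup_{L\to\infty}N^{-1/2}\,\mathbb E_\kappa\bigl|\langle U\rangle_k-\Phi_\ell(k)\bigr|\le A_t\sqrt{\Delta_\ell}, \tag{B.2}$$

with $A_t$ independent of $\ell$. By (B.1), the same estimate holds with $k=\kappa$.

The $\kappa$-derivative of $\Phi_\ell$ is the sum of the thermal variances of the small cubes, plus $v$ for each remaining bond. Its mean is $vN_B-nW_\ell$. The second derivative is $O(N)$ at fixed $\ell$. Taylor's formula and the law of large numbers give

$$N^{-1/2}\bigl(\Phi_\ell(k)-\Phi_\ell(\kappa)\bigr)\to t(\sigma^2+\Delta_\ell)\quad\text{in }L^1(P_\kappa).$$

Combining this with (B.2) and letting $\ell\to\infty$, we obtain $\Psi_L'(t)\to\sigma^2t$ in $L^1$.

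Realize all cubes inside one infinite sample. Every sequence of sizes has a subsequence along which this convergence holds almost surely for all rational $t<0$. Since $\Psi_L'$ is monotone and $\Psi_L'(0)=\Psi_L(0)=0$, along that subsequence

$$\Psi_L(t)\to\sigma^2t^2/2\qquad\text{for all }t\le0 .$$

Tilt the thermal law of $z=(U-\langle U\rangle)/\sqrt N$ by $e^{-z}$. The tilted moment generating functions converge near the origin, so the tilted laws converge weakly. Removing the tilt gives vague convergence of the original laws to the centered Gaussian law of variance $\sigma^2$. The limit has total mass one, so the convergence is weak. This proves part 3.

Finally, put $Y_L=(\langle U^2\rangle-\langle U\rangle^2)/N$. Along the same subsequences, weak convergence implies $\liminf Y_L\ge\sigma^2$ almost surely. Hence $\mathbb E(\sigma^2-Y_L)_+\to0$. Since $\mathbb EY_L\to\sigma^2$, we conclude that $\mathbb E|Y_L-\sigma^2|\to0$, which is part 2.
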